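# The Optimal Purity Bound for Parametric Down-Conversion Sources from Mode-Unresolved Measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

A realistic parametric down-conversion (PDC) source emits a mixed Gaussian state with an unknown number of modes. Kopylov, Stefszky and Silberhorn recently bounded its purity from below using mean photon numbers and second-order correlation functions. Their rigorous bound decays exponentially with brightness even when the state is pure. Here we find the best possible bound from these measurements. We give, in closed form, the infimum of the purity over all states of their class that reproduce the data, at any gain and for any number of modes. The bound is exact for every pure state and for every state with one mode per beam. We also determine which data are physically possible, obtain the optimal bound on the fidelity with a pure state, and add an upper purity bound. For two photons per beam, 1.1 effective modes and 5% loss, the certified purity rises from below 0.04 to 0.67, and no compatible state has purity above 0.72.

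## I. Introduction

Photonic quantum protocols usually assume pure squeezed inputs. Loss and filtering make the output of a PDC source mixed, and the light occupies many spectral modes that slow detectors cannot separate. A useful source test should therefore certify purity without a model of the device and without knowing the number of modes.

Several methods extract purity from photon counting. The first uses detailed counting statistics: click probabilities behind variable beam splitters [2], or the full photon-number distribution, which fixes the spectrum of the covariance matrix [3]. The second uses intensity moments [4,5]. It assumes one mode per beam, or a known number of identical modes, and needs moments whose order grows with the number of beams. The entanglement tests of Refs. [6,7] likewise refer to a fixed number of modes. The third uses normalized correlation functions, which are easy to measure, but in its standard form it assumes that the generated state is pure [8].

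Kopylov, Stefszky and Silberhorn [1] removed these assumptions for sources with distinguishable signal and idler fields. To our knowledge, theirs is the best purity certificate available in this setting. It has three limitations. First, their strict bound is loose: for a pure single-mode source with two photons per beam it gives 0.04. Second, their sharper approximate bound can be violated, as they point out. Third, both bounds involve the number of correlated modes $K$, which the mode-unresolved measurements do not supply.

In this work we solve the underlying extremal problem: we find the lowest purity compatible with the five mode-unresolved quantities. The idea is to pass to the normal modes of the state. One scalar, the number of photon pairs that a Gaussian unitary can remove, then controls both the measured correlation and the worst-case purity. Extremal states at fixed measured invariants were used earlier for two-mode entanglement [9]. Here the number of modes is unrestricted.

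Section II defines the system and lists the results. Section III derives constraints on the normal modes, and Sec. IV turns them into purity bounds. Section V gives examples and Sec. VI discusses the scope. The proofs are in the appendices.

## II. System under study and main results

### A. Signal-idler distinguishable source

We use the generalized signal-idler distinguishable (GSID) states of Ref. [1]. These are undisplaced Gaussian states of $N$ signal modes $\hat a_i$ and $M$ idler modes $\hat b_j$ whose only nonzero normal-ordered second moments are

$$A_{ij}=\langle\hat a_j^\dagger\hat a_i\rangle,\qquad B_{ij}=\langle\hat b_i^\dagger\hat b_j\rangle,\qquad C_{ij}=\langle\hat a_i\hat b_j\rangle$$

and their conjugates. In the notation of Ref. [1], $A=\mathcal D_a^T$, $B=\mathcal D_b$ and $C=\mathcal C_{ab}$. The numbers $N$ and $M$ are finite but arbitrary. All bounds below are continuous in the data, so they carry over to any convergent continuum limit.

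### B. Intensity measurements

Calibrated slow detectors measure the total photon numbers $\hat N_a$ and $\hat N_b$. This gives the means $\mathcal N_a=\operatorname{tr}A$ and $\mathcal N_b=\operatorname{tr}B$, which we take to be positive, and the correlation functions [1]

$$g^{(2)}_{a,b}=1+\frac1{\mu_{a,b}},\qquad g^{(1,1)}=1+\frac{\mathcal J}{\mathcal N_a\mathcal N_b}.$$

Here $\mu_a=\mathcal N_a^2/\operatorname{tr}A^2$ and $\mu_b=\mathcal N_b^2/\operatorname{tr}B^2$ are the effective mode numbers, and $\mathcal J=\operatorname{tr}C^HC$. We call $(\mathcal N_a,\mathcal N_b,\mu_a,\mu_b,\mathcal J)$ the *data*.

It is convenient to split each photon number into two parts,

$$s_{a,b}=\frac{\mathcal N_{a,b}}{\sqrt{\mu_{a,b}}},\qquad d_{a,b}=\mathcal N_{a,b}-s_{a,b},\tag{1}$$

and to define $s_-=\min(s_a,s_b)$ and

$$\mathcal J_0=s_as_b+s_-,\qquad \mathcal J_1=\min(\mathcal J,\mathcal J_0),\qquad \mathcal J_{\max}=\mathcal J_0+\min(d_a,d_b).\tag{2}$$

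The data also fix the variance of the photon-number difference,

$$V=\operatorname{Var}(\hat N_a-\hat N_b)=\mathcal N_a+\mathcal N_b+s_a^2+s_b^2-2\mathcal J,\tag{3}$$

and the degree of correlation of Ref. [1], $\xi=\mathcal J/\sqrt{(\mathcal N_a+s_a^2)(\mathcal N_b+s_b^2)}$.

### C. Main results

**Statement 1.** The infimum of the purity $P=\operatorname{tr}\hat\rho^2$ over all GSID-states with given data is

$$\boxed{\,P_*=\frac{\exp\left[-2(d_a+d_b)+4(\mathcal J-\mathcal J_1)\right]}{(1+2s_a)(1+2s_b)-4\mathcal J_1}\,}\tag{4}$$

No larger lower bound can be drawn from these measurements. The worst-case fidelity with the nearest pure state also has a closed form (Sec. IV B 1).

**Statement 2.** The largest correlation allowed by the other four quantities, as a supremum, is $\mathcal J_{\max}$ (Sec. IV A).

**Statement 3.** The same data bound the purity from above. The logarithms of the upper and lower bounds differ by at most $4V^2$, whatever the brightness and the number of modes (Sec. IV B 2).

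**Statement 4.** If $K$ is known as well, the strict bound of Ref. [1] is strictly improved for every state (Sec. IV B 3).

## III. Properties of GSID-states

### A. Notation and preliminaries

We write $\|\cdot\|$ for the Frobenius norm, so that $s_a=\|A\|$ and $s_b=\|B\|$. The superscript $H$ denotes the conjugate transpose, and $\succeq$ is the positive semi-definite order. Let

$$\Sigma=\begin{pmatrix}A+\frac12&C\\C^H&B+\frac12\end{pmatrix},\qquad Z=\begin{pmatrix}1_N&0\\0&-1_M\end{pmatrix}.$$

By taking Schur complements, the uncertainty relation of Ref. [1] is equivalent to

$$\Sigma\pm Z/2\succeq0 .\tag{5}$$

This condition is necessary and sufficient for $A$, $B$ and $C$ to define a state. The purity is $P=1/\det(2\Sigma)$.

### B. Normal modes

A Bogoliubov transformation brings any GSID-state to a product of thermal states [10,11]. As recalled in Appendix B, there is a matrix $T$ with

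$$T^HZT=Z,\qquad \Sigma=T\begin{pmatrix}n+\frac12&0\\0&m+\frac12\end{pmatrix}T^H.\tag{6}$$

Here $n=\operatorname{diag}(n_1,\dots,n_N)$ and $m=\operatorname{diag}(m_1,\dots,m_M)$ are non-negative and decreasingly ordered. Their entries are the thermal occupations of the normal modes.

For $t>0$, define

$$\Pi_t=\prod_i\frac1{1+tn_i}\prod_j\frac1{1+tm_j}.\tag{7}$$

Then $P=\Pi_2$. The largest eigenvalue of $\hat\rho$ is $\Lambda=\Pi_1=\max_\phi\langle\phi|\hat\rho|\phi\rangle$. The maximum is reached by the vacuum of the normal modes, which is a pure GSID-state. Thus $\Lambda$ is the fidelity of the source with the nearest ideal multimode twin beam.

### C. Constraints on the normal modes

The occupations are not measured, but the data restrict them.

**Theorem 1.** *For every GSID-state, the number*

$$w=\mathcal N_a-\operatorname{tr}n=\mathcal N_b-\operatorname{tr}m\tag{8}$$

*is well defined and non-negative, and*

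$$\|n\|^2+\|m\|^2=s_a^2+s_b^2-2\mathcal J+2w,\tag{9}$$

$$\|n\|\ge s_a-w,\qquad\|m\|\ge s_b-w,\tag{10}$$

$$\|n\|\ge s_a-s_b,\qquad\|m\|\ge s_b-s_a.\tag{11}$$

The proof is in Appendix C. It does not assume that $A$, $B$ and $C$ are diagonal in a common basis. The quantity $2w$ is the Gaussian ergotropy [12] of the state for the Hamiltonian $\hat N_a+\hat N_b$. The theorem has three corollaries.

**1.** Equations (3), (8) and (9) give

$$V=\sum_in_i(1+n_i)+\sum_jm_j(1+m_j).\tag{12}$$

**2.** Put $u=\min(w,s_-)$. Using Eq. (10) if $w\le s_-$ and Eq. (11) otherwise, we obtain

$$\|n\|\ge s_a-u\ge0,\qquad\|m\|\ge s_b-u\ge0.\tag{13}$$

**3.** Inserting Eq. (13) into Eq. (9) gives

$$\mathcal J\le f(w)\equiv w+u\,(s_a+s_b-u).\tag{14}$$

A large measured correlation therefore forces a large $w$, that is, few thermal photons.

## IV. GSID-source characterisation

### A. Admissible data

**Theorem 2.** *Five numbers with $\mathcal N_{a,b}>0$ are the data of a GSID-state if and only if $\mu_{a,b}\ge1$ and one of the following holds:*

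1. *$0\le\mathcal J<\mathcal J_{\max}$;*
2. *$\mathcal J=\mathcal J_{\max}$ and $\mu_a=\mu_b$.*

Necessity is proved in Appendix D and sufficiency in Appendix E. Reference [1] gives necessary conditions on $\xi$ as a consistency check for experiments. Theorem 2 is the complete check for the five measured quantities.

### B. Purity bounds

#### 1. Optimal lower bound

The function $u\mapsto u(1+s_a+s_b-u)$ increases from $0$ to $\mathcal J_0$ on $[0,s_-]$. It takes the value $\mathcal J_1$ at

$$u_*=\tfrac12\left[1+s_a+s_b-\sqrt{(1+s_a+s_b)^2-4\mathcal J_1}\right].\tag{15}$$

**Theorem 3.** *For all admissible data and every $t>0$, the infimum of $\Pi_t$ over GSID-states with exactly these data is*

$$\Pi_t^*=\frac{\exp\{-t\,[d_a+d_b-2(\mathcal J-\mathcal J_1)]\}}{[1+t(s_a-u_*)]\,[1+t(s_b-u_*)]}.\tag{16}$$

*In particular, $\inf P=\Pi_2^*=P_*$ as given in Eq. (4), and $\inf\Lambda=\Pi_1^*$.*

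Appendix D proves the inequality $\Pi_t\ge\Pi_t^*$. Appendix E constructs states that approach it.

The extremal states have a simple structure. One pair of modes holds $s_a$ signal and $s_b$ idler photons, and takes as much of the correlation as the uncertainty relation allows. This pair produces the denominator of Eq. (4). The remaining $d_a+d_b$ photons and the remaining correlation are spread over many weakly occupied modes, which produce the exponential.

The bound is exact in two important cases. For a pure state, $V=0$ and $P_*=1$, by Eq. (12) and Theorem 4 below. For $\mu_a=\mu_b=1$, we have $d_a=d_b=0$ and $\mathcal J_1=\mathcal J$, so $P_*$ is the true purity at any loss and gain.

#### 2. Upper bound

**Theorem 4.** *Let $\Delta=\mathcal N_a-\mathcal N_b$. Every GSID-state satisfies*

$$e^{-2V}\le P_*\le P\le P^+\equiv\frac1{\max\{1+2V-2\Delta^2,\ \sqrt{1+4V}\}},\tag{17}$$

*and $\ln(P^+/P_*)\le4V^2$.*

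*If the data are admissible with $\mathcal N_a=\mathcal N_b$, $\mu_a=\mu_b$ and $\mathcal J>d_a$, then $P^+=1/(1+2V)$ is attained, and so is every value strictly between $P_*$ and $P^+$.*

The proof is in Appendix F. For such balanced sources, the theorem gives the exact range of purities left open by the measurement. For all sources it shows that $1-P=2V+O(V^2)$, uniformly in the brightness and the number of modes.

#### 3. Bound with a known number of correlated modes

Let $K=\mathcal J^2/\operatorname{tr}[(C^HC)^2]$. In our notation, the strict bound of Ref. [1] is $P\ge\tilde P^s=\max(p_a,p_b)$, where

$$p_{a,b}=\exp\left[-2(\mathcal N_a+\mathcal N_b)+\frac{4\mathcal J}{1+2s_{a,b}/\sqrt K}\right].\tag{18}$$

The fraction is read as zero when $\mathcal J=0$.

If $K$ is unknown, Ref. [1] sets $K=1$. The result is then a bound depending only on the data, so Theorem 3 shows that it never exceeds $P_*$. A measured $K$ is extra information, and Eq. (18) can then exceed $P_*$. The next theorem covers this case.

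**Theorem 5.** *Every GSID-state satisfies*

$$P\ge\max\left\{P_*,\ \frac{e^{2s_a}}{1+2s_a}\,p_a,\ \frac{e^{2s_b}}{1+2s_b}\,p_b\right\}>\tilde P^s.\tag{19}$$

*This remains true if $K$ is replaced throughout by any positive lower bound on it.*

The proof is in Appendix G. We do not claim that Eq. (19) is optimal for the six quantities that include $K$.

#### 4. Comments on the bounds

The approximate bound of Ref. [1] can fail by an arbitrarily large factor. At $\mathcal J=0$ it equals

$$(1+2\mathcal N_a/\mu_a)^{-\mu_a}(1+2\mathcal N_b/\mu_b)^{-\mu_b}.$$

This decays polynomially with brightness. For $\mu_a>1$, however, $P_*$ decays exponentially in $\mathcal N_a$, and Theorem 3 supplies states that approach $P_*$.

Reference [1] also introduces the renormalized purity $R=1-(1-P)/(1-P_{th})$, where $P_{th}$ is the purity of the state with $C$ set to zero. It gives only a low-gain upper bound on $R$. Since $P_{th}\le Q\equiv[(1+2\mathcal N_a)(1+2\mathcal N_b)]^{-1}$, Eq. (4) gives the lower bound

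$$R\ge1-\frac{1-P_*}{1-Q}$$

at any gain.

## V. Examples

The new numbers in this section are direct evaluations of the formulas above.

### A. Three-mode examples

Table I of Ref. [1] lists five states with $\mathcal N_{a,b}=0.15$ and $\mu_{a,b}=1.92$. The columns $\xi$, $K$ and $P$ below are taken from there. The bound $\tilde P^s$ uses the true $K$, whereas $P_*$ and $P^+$ do not use $K$.

| State | $\xi$ | $K$ | $\tilde P^s$ | $P_*$ | $P$ | $P^+$ |
|---|---|---|---|---|---|---|
| Pure | 1.000 | 1.88 | 0.960 | 1.000 | 1.000 | 1.000 |
| Thermal | 0.000 | – | 0.549 | 0.572 | 0.572 | 0.607 |
| Mixed I | 0.658 | 1.00 | 0.779 | 0.803 | 0.812 | 0.819 |
| Mixed II | 0.187 | 3.00 | 0.611 | 0.623 | 0.635 | 0.655 |
| Mixed III | 0.652 | 1.99 | 0.791 | 0.800 | 0.812 | 0.816 |

### B. Nearly single-mode source with loss

The improvement grows with brightness. For a pure single-mode source with $\mathcal N$ photons per beam, $\tilde P^s=\exp[-4\mathcal N^2/(1+2\mathcal N)]$, while $P_*=1$.

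Now send both beams of an arbitrary pure GSID-state through a channel of transmission $\eta$. Let $\mathcal N$, $\mu$ and $s$ refer to the output. Then $\mathcal J=\eta\mathcal N+s^2$ and $V=2(1-\eta)\mathcal N$, so

$$P_*=\begin{cases}\dfrac{e^{-4(\mathcal N-s)}}{1+4(s-\eta\mathcal N)},&\eta\sqrt\mu\le1,\\[3mm] e^{-4(1-\eta)\mathcal N},&\eta\sqrt\mu\ge1,\end{cases}\qquad P^+=\frac1{1+4(1-\eta)\mathcal N}.$$

For $\mathcal N=2$, $\mu=1.1$ and $\eta=0.95$, we get $P_*\approx0.671$ and $P^+\approx0.714$. By Theorem 4, neither end can be improved.

For comparison, let $\lambda_i$ be the mode occupations before the loss. The squared singular values of $C$ are proportional to $\lambda_i(1+\lambda_i)$, so Chebyshev's sum inequality and Jensen's inequality give $K\le\mu$. Equation (18) then yields $\tilde P^s<0.04$.

## VI. Discussion

### A. Beyond signal-idler distinguishability

Crosstalk, single-beam squeezing or a coherent background can take a source outside the GSID class. Part of our result survives.

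**Theorem 6.** *Every Gaussian state of the two beams, displaced or not, satisfies $P\ge e^{-2V}$ and $\Lambda\ge e^{-V}$, where $V=\operatorname{Var}(\hat N_a-\hat N_b)$.*

The proof is in Appendix H. The difference noise is a standard twin-beam diagnostic [13], and Theorem 6 turns it into a purity certificate. For $s_a=s_b$ and $\mathcal J\ge\mathcal J_0$, Eq. (4) reduces to $P_*=e^{-2V}$. For such data, dropping the GSID assumption costs nothing.

Gaussianity itself cannot be dropped. Randomizing the phase of a twin beam makes it mixed without changing its photon statistics.

### B. Bright sources

By Theorem 3, the exponential factor in Eq. (4) is unavoidable. Second-order measurements cannot exclude that the $d_a+d_b$ photons are spread over very many modes. A larger certified purity requires further information, such as a limit on the number of modes, the value of $K$, or the detailed counting statistics used in Refs. [2,3].

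## VII. Conclusions

We determined the lowest purity, and the lowest fidelity with the nearest pure state, that are compatible with mode-unresolved second-order measurements of a GSID-source. The formulas hold at any gain and need neither a spectral measurement nor a limit on the number of modes. We also characterised the admissible data, bounded the purity from above, and strictly improved the earlier bound that uses $K$. The optimal bound with known $K$, and the optimal upper bound for general data, remain open.

## Appendix A: Mathematical identities

We use three standard facts [14].

- **(F1)** If $F\succeq G$, the ordered eigenvalues satisfy $\lambda_i(F)\ge\lambda_i(G)$.
- **(F2)** The matrices $GG^H$ and $G^HG$ have the same nonzero eigenvalues.
- **(F3)** For Hermitian $F$ and $G$, $\operatorname{tr}FG\le\|F\|\|G\|$. For nonzero matrices, equality holds only if one is a positive multiple of the other.

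The following estimate is familiar from the theory of self-concordant functions [15].

**Lemma 1.** *Let $\psi_t(x)=tx-\ln(1+tx)$ with $t>0$. On $x\ge0$ we have $0\le\psi_t'<t$. For any non-negative $x_i$,*

$$\sum_i\psi_t(x_i)\ge\psi_t(r),\qquad r=\Big(\sum_ix_i^2\Big)^{1/2}.$$

*Proof.* The derivative is $\psi_t'(x)=t^2x/(1+tx)$, which gives the first claim. It also gives

$$\frac{\psi_t(x)}{x^2}=\int_0^1\frac{t^2\tau}{1+t\tau x}\,d\tau,$$

which decreases in $x$. The case $r=0$ is trivial. Otherwise $x_i\le r$ implies $\psi_t(x_i)\ge x_i^2\,\psi_t(r)/r^2$, and we sum over $i$. ∎

## Appendix B: Normal form

Equation (5) implies $\Sigma\succeq0$. Suppose $x^H\Sigma x=0$. The two non-negative numbers $x^H(\Sigma\pm Z/2)x$ then sum to zero, so $(\Sigma\pm Z/2)x=0$. This gives $Zx=0$ and hence $x=0$. Thus $\Sigma$ is positive definite.

By Sylvester's law of inertia, $\Sigma^{1/2}Z\Sigma^{1/2}=UZDU^H$, with $U$ unitary and $D$ diagonal and positive. Put $T=\Sigma^{1/2}UD^{-1/2}$. Then $T^HZT=Z$ and $TDT^H=\Sigma$.

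It follows that $T^{-1}=ZT^HZ$ and $TZT^H=Z$. Therefore

$$\Sigma\pm Z/2=T(D\pm Z/2)T^H,\tag{B1}$$

and Eq. (5) gives $D\succeq1/2$. This proves Eq. (6).

Define new operators by $(\hat c,\hat e^\dagger)^T=T^{-1}(\hat a,\hat b^\dagger)^T$. They obey the bosonic commutation relations because $T$ preserves $Z$. Their only nonzero normal-ordered second moments are $\langle\hat c_i^\dagger\hat c_i\rangle=n_i$ and $\langle\hat e_j^\dagger\hat e_j\rangle=m_j$, so the state is a product of thermal states. A thermal state of occupation $\nu$ has purity $1/(1+2\nu)$ and largest eigenvalue $1/(1+\nu)$. This gives $P=\Pi_2$ and $\Lambda=\Pi_1$.

## Appendix C: Proof of Theorem 1

Split $T$ into blocks $T_{11},T_{12},T_{21},T_{22}$ in the same way as $Z$. Put $X=T_{21}^HT_{21}$ and $Y=T_{12}^HT_{12}$. The relation $T^HZT=Z$ gives

$$T_{11}^HT_{11}=1+X,\qquad T_{22}^HT_{22}=1+Y.$$

The upper left block of $\Sigma-Z/2$ and the lower right block of $\Sigma+Z/2$, evaluated with Eq. (B1), give

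$$\begin{aligned}A&=T_{11}\,n\,T_{11}^H+T_{12}(1+m)T_{12}^H,\\ B&=T_{22}\,m\,T_{22}^H+T_{21}(1+n)T_{21}^H.\end{aligned}\tag{C1}$$

**Step 1: Eqs. (8) and (10).** We have $\Sigma Z=T(DZ)T^{-1}$. Taking traces gives $\mathcal N_a-\mathcal N_b=\operatorname{tr}n-\operatorname{tr}m$, so the two expressions for $w$ agree.

By Eq. (C1), $A\succeq T_{11}nT_{11}^H$. By (F2), the latter matrix has the eigenvalues of $n^{1/2}(1+X)n^{1/2}\succeq n$. Hence (F1) gives $\lambda_i(A)\ge n_i$. This is a version of the interlacing theorem for symplectic eigenvalues [16].

The numbers $\lambda_i(A)-n_i$ are thus non-negative and sum to $w$. So $w\ge0$, and their Euclidean norm is at most $w$. The triangle inequality gives $s_a\le\|n\|+w$. The same argument applied to $B$ gives $s_b\le\|m\|+w$.

**Step 2: Eq. (9).** Let $v_n=n+n^2$ and $v_m=m+m^2$. Squaring $\Sigma Z=T(DZ)T^{-1}$ and using $T^{-1}=ZT^HZ$, we find

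$$(\Sigma Z)^2-\tfrac14=T\begin{pmatrix}v_n&0\\0&-v_m\end{pmatrix}T^HZ.$$

The diagonal blocks of this identity are

$$\begin{aligned}A+A^2-CC^H&=T_{11}v_nT_{11}^H-T_{12}v_mT_{12}^H,\\ B+B^2-C^HC&=T_{22}v_mT_{22}^H-T_{21}v_nT_{21}^H.\end{aligned}$$

Their traces are

$$\begin{aligned}\mathcal N_a+s_a^2-\mathcal J&=\operatorname{tr}v_n+\operatorname{tr}v_nX-\operatorname{tr}v_mY,\\ \mathcal N_b+s_b^2-\mathcal J&=\operatorname{tr}v_m-\operatorname{tr}v_nX+\operatorname{tr}v_mY.\end{aligned}\tag{C2}$$

Adding the two lines and using Eq. (8) proves Eq. (9).

**Step 3: Eq. (11).** Subtracting the lines of Eq. (C2) and using Eq. (8) gives

$$s_a^2-s_b^2=\|n\|^2-\|m\|^2+2\operatorname{tr}v_nX-2\operatorname{tr}v_mY.\tag{C3}$$

Put $X'=(1+n)^{1/2}X(1+n)^{1/2}$, so that $\operatorname{tr}v_nX=\operatorname{tr}nX'$. By (F2), $X'$ has the same nonzero eigenvalues as $T_{21}(1+n)T_{21}^H$. That matrix is $\preceq B$ by Eq. (C1). Hence $\|X'\|\le s_b$, and (F3) gives $\operatorname{tr}v_nX\le s_b\|n\|$.

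Dropping the two non-positive terms in Eq. (C3), we obtain

$$s_a^2\le s_b^2+\|n\|^2+2s_b\|n\|=(s_b+\|n\|)^2.$$

The second inequality in Eq. (11) follows in the same way from $T_{12}(1+m)T_{12}^H\preceq A$. ∎

## Appendix D: Bounds valid for all GSID-states

### 1. Lower bound in Theorem 3

Equations (7) and (8) give

$$-\ln\Pi_t=t(\mathcal N_a+\mathcal N_b-2w)-\sum_i\psi_t(n_i)-\sum_j\psi_t(m_j).$$

By Lemma 1 and Eq. (13),

$$-\ln\Pi_t\le t(\mathcal N_a+\mathcal N_b)-h(w),\qquad h(w)=2tw+\psi_t(s_a-u)+\psi_t(s_b-u),$$

where $u=\min(w,s_-)$.

Both $h$ and the function $f$ of Eq. (14) are continuous and strictly increasing on $w\ge0$. For $w<s_-$, we have $h'>0$ because $\psi_t'<t$, and $f'=1+s_a+s_b-2w>0$. For $w>s_-$, we have $h'=2t$ and $f'=1$.

Put $w_*=u_*+\mathcal J-\mathcal J_1$. If $\mathcal J\le\mathcal J_0$, then $w_*=u_*\le s_-$. Otherwise $w_*>u_*=s_-$. In both cases $\min(w_*,s_-)=u_*$ and $f(w_*)=\mathcal J$.

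Equation (14) therefore gives $w\ge w_*$, and so $h(w)\ge h(w_*)$. Substituting,

$$-\ln\Pi_t\le t[d_a+d_b-2(\mathcal J-\mathcal J_1)]+\ln[1+t(s_a-u_*)]+\ln[1+t(s_b-u_*)].$$

This is $\Pi_t\ge\Pi_t^*$. For $t=2$, the definition of $u_*$ gives

$$[1+2(s_a-u_*)]\,[1+2(s_b-u_*)]=(1+2s_a)(1+2s_b)-4\mathcal J_1,$$

so $\Pi_2^*=P_*$. ∎

### 2. Necessity in Theorem 2

The conditions $\mu_{a,b}\ge1$ and $\mathcal J\ge0$ follow from the definitions. Since $\operatorname{tr}n\ge\|n\|\ge s_a-u$, Eq. (8) gives $w\le d_a+u$. Likewise $w\le d_b+u$. Equation (14) then yields

$$\mathcal J\le\min(d_a,d_b)+u(1+s_a+s_b-u)\le\mathcal J_{\max}.$$

Suppose $\mathcal J=\mathcal J_{\max}$, and take $s_a\ge s_b$ by symmetry. Equality in the last step forces $u=s_b$. Equality in Eq. (14) forces $m=0$ and $\|n\|=s_a-s_b$. By Eq. (8), $\operatorname{tr}n=\mathcal N_a-\mathcal N_b$.

If $n=0$, then $s_a=s_b$ and $\mathcal N_a=\mathcal N_b$, so $\mu_a=\mu_b$.

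If $n\ne0$, Eq. (C1) gives $B=T_{21}(1+n)T_{21}^H$, so $\|X'\|=s_b$ and $\operatorname{tr}X'=\mathcal N_b$. Equation (C3) gives $\operatorname{tr}nX'=s_b\|n\|$. By (F3), $X'=s_b\,n/\|n\|$. Taking the trace,

$$\mathcal N_b(s_a-s_b)=s_b(\mathcal N_a-\mathcal N_b).$$

Hence $\mathcal N_a/s_a=\mathcal N_b/s_b$, that is, $\mu_a=\mu_b$. ∎

## Appendix E: Extremal states

Consider first one signal mode and one idler mode, with $A=x$, $B=y$ and $|C|^2=z$. Condition (5) reads $x,y\ge0$ and

$$0\le z\le\bar z(x,y)\equiv xy+\min(x,y).$$

By Eqs. (8) and (9), the normal occupations are $x-w$ and $y-w$. Here $w$ is the unique solution in $[0,\min(x,y)]$ of

$$w(1+x+y-w)=z.\tag{E1}$$

Now fix data that satisfy the conditions of Theorem 2. We build a product of $k>\max(\mu_a,\mu_b)$ such pairs. The first pair has parameters $(x_1,y_1,z_1)$, and each of the other $k-1$ has $(x_2,y_2,z_2)$.

With $\theta=k/\mu_a-1\in(0,k-1]$, put

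$$x_1=\frac{\mathcal N_a}k\left[1+\sqrt{(k-1)\theta}\right],\qquad x_2=\frac{\mathcal N_a}k\left[1-\sqrt{\frac{\theta}{k-1}}\right]\ge0.$$

Then $x_1+(k-1)x_2=\mathcal N_a$ and $x_1^2+(k-1)x_2^2=s_a^2$. As $k\to\infty$, $x_1\to s_a$ and $(k-1)x_2\to d_a$. Define $y_1$ and $y_2$ in the same way from $\mathcal N_b$ and $\mu_b$.

Write $\bar z_i=\bar z(x_i,y_i)$. The largest total correlation that these pairs can carry is

$$\mathcal J^{(k)}=\bar z_1+(k-1)\bar z_2\ \longrightarrow\ \mathcal J_0+\min(d_a,d_b)=\mathcal J_{\max}.$$

If $\mu_a=\mu_b$, the $x_i$ and $y_i$ are proportional, and for every $k$

$$\mathcal J^{(k)}=s_as_b+\min(\mathcal N_a,\mathcal N_b)=\mathcal J_{\max}.$$

In both cases of Theorem 2, we therefore have $\mathcal J\le\mathcal J^{(k)}$ for all large $k$. Choose

$$z_1=\min(\mathcal J,\bar z_1),\qquad z_2=\frac{\mathcal J-z_1}{k-1}\le\bar z_2.\tag{E2}$$

This is a valid GSID-state with exactly the prescribed data, which completes the proof of Theorem 2.

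Let $w_1$ and $w_2$ solve Eq. (E1) for the two kinds of pair. As $k\to\infty$, we have $z_1\to\mathcal J_1$ and hence $w_1\to u_*$. The factor that the first pair contributes to $1/\Pi_t$ tends to the denominator of Eq. (16).

For the other pairs, $x_2$, $y_2$ and $w_2$ are $O(1/k)$. Equation (E1) then gives $(k-1)w_2\to\mathcal J-\mathcal J_1$. Their contribution to $-\ln\Pi_t$ is

$$(k-1)\{\ln[1+t(x_2-w_2)]+\ln[1+t(y_2-w_2)]\}\ \longrightarrow\ t[d_a+d_b-2(\mathcal J-\mathcal J_1)].$$

Thus $\Pi_t\to\Pi_t^*$, which completes the proof of Theorem 3. ∎

## Appendix F: Proof of Theorem 4

Let $\nu$ run over all $n_i$ and $m_j$. By Eq. (12), $-\ln P\le2\sum\nu\le2V$. Since $V$ is fixed by the data and $P_*$ is the infimum of $P$, we get $P_*\ge e^{-2V}$.

Equation (12) also gives

$$P^{-2}=\prod[1+4\nu(1+\nu)]\ge1+4V.$$

Next put $\alpha=\operatorname{tr}n$ and $\beta=\operatorname{tr}m$. Then $\alpha-\beta=\Delta$ and $V\le\alpha+\beta+\alpha^2+\beta^2$. Therefore

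$$P^{-1}\ge(1+2\alpha)(1+2\beta)=1+2(\alpha+\beta+\alpha^2+\beta^2)-2\Delta^2\ge1+2V-2\Delta^2.$$

This proves Eq. (17). It follows that

$$\ln(P^+/P_*)\le2V-\tfrac12\ln(1+4V)\le4V^2.$$

For balanced data, use the states of Appendix E. Here $x_i=y_i$ and $\mathcal J^{(k)}=\mathcal J_{\max}$, and Eq. (3) gives $V=2(\mathcal J_{\max}-\mathcal J)$. In place of Eq. (E2), choose

$$z_2=\bar z_2,\qquad z_1=\mathcal J-(k-1)\bar z_2\le\bar z_1.$$

Since $(k-1)\bar z_2\to d_a<\mathcal J$, we have $z_1\ge0$ for large $k$. All pairs except the first are now pure, so

$$P^{-1}=(1+2x_1)^2-4z_1=1+4(\bar z_1-z_1)=1+2V.$$

Linear interpolation between this choice of $(z_1,z_2)$ and Eq. (E2) preserves the data and the uncertainty relation. The purity is continuous along this path, and its value at Eq. (E2) tends to $P_*$ as $k\to\infty$. Every intermediate value is therefore attained. ∎

## Appendix G: Proof of Theorem 5

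We follow the Schur-complement argument of Ref. [1] and sharpen one step. With $G=C^H(1+2A)^{-1}C$,

$$P^{-1}=\det(1+2A)\,\det(1+2B-4G).$$

Both matrices are positive definite. The inequality $\ln x\le x-1$ bounds the logarithm of the second determinant by $2\mathcal N_b-4\operatorname{tr}G$.

For $\mathcal J>0$, the Cauchy–Schwarz inequality and (F3) give

$$\operatorname{tr}G\ge\frac{\mathcal J^2}{\operatorname{tr}[C^H(1+2A)C]}\ge\frac{\mathcal J}{1+2s_a/\sqrt K}.$$

For the first determinant, Lemma 1 gives

$$\ln\det(1+2A)\le2\mathcal N_a-\psi_2(s_a).$$

Hence $P\ge e^{\psi_2(s_a)}p_a$, where $e^{\psi_2(s_a)}=e^{2s_a}/(1+2s_a)>1$. Exchanging the beams gives the corresponding bound with $p_b$. Both bounds are non-decreasing in $K$, which proves the last claim. ∎

## Appendix H: Proof of Theorem 6

By Williamson's theorem [11], any Gaussian state is a product of thermal states of some modes $\hat c_j$, with occupations $\nu_j$. Each $\hat c_j$ is an affine combination of the original creation and annihilation operators.

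In these modes, $\hat O=\hat N_a-\hat N_b$ takes the form

$$\hat O=\sum_{jk}E_{jk}\hat c_j^\dagger\hat c_k+\Big(\tfrac12\sum_{jk}F_{jk}\hat c_j^\dagger\hat c_k^\dagger+\sum_jl_j\hat c_j^\dagger+\text{h.c.}\Big)+\text{const},$$

with $E$ Hermitian and $F$ symmetric.

Each original creation or annihilation operator $\hat x$ satisfies $[[\hat x,\hat O],\hat O]=\hat x$. Therefore $[[\hat c_j,\hat O],\hat O]=\hat c_j+\text{const}$. Comparing the coefficients of $\hat c_k$ gives $E^2-FF^H=1$. In particular, $\sum_k|E_{jk}|^2\ge1$ for every $j$.

The state commutes with $\sum_j\hat c_j^\dagger\hat c_j$. The parts of $\hat O$ that change this number by $0$, $\pm1$ and $\pm2$ are thus mutually uncorrelated, and their variances add. Keeping only the first and applying Wick's theorem,

$$V\ge\sum_{jk}|E_{jk}|^2\,\nu_j(1+\nu_k)\ge\sum_j\nu_j.$$

Finally, $-\ln P=\sum_j\ln(1+2\nu_j)\le2V$ and $-\ln\Lambda=\sum_j\ln(1+\nu_j)\le V$. ∎

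## References

[1] D. A. Kopylov, M. Stefszky, and C. Silberhorn, *A robust framework for the comprehensive characterisation of parametric down-conversion sources*, arXiv:2610.06194 (2026).

[2] J. Fiurášek and N. J. Cerf, *How to measure squeezing and entanglement of Gaussian states without homodyning*, Phys. Rev. Lett. **93**, 063601 (2004).

[3] A. Avagyan, E. Knill, and S. Glancy, *Multi-mode Gaussian state analysis with total photon counting*, arXiv:2209.14453.

[4] A. Barasiński, J. Peřina Jr., and A. Černoch, *Quantification of quantum correlations in two-beam Gaussian states using photon-number measurements*, Phys. Rev. Lett. **130**, 043603 (2023).

[5] N. Sudak, A. Barasiński, J. Peřina Jr., and A. Černoch, *Efficient characterization of N-beam Gaussian fields through photon-number measurements: quantum universal invariants*, arXiv:2506.05084.

[6] V. Gondret *et al.*, *Quantifying two-mode entanglement of bosonic Gaussian states from their full counting statistics*, arXiv:2503.09555.

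[7] Z.-S. He *et al.*, *Experimental detection of entanglement in multimode Gaussian states from high-order intensity correlation moments*, arXiv:2604.27567.

[8] A. Christ, K. Laiho, A. Eckstein, K. N. Cassemiro, and C. Silberhorn, New J. Phys. **13**, 033027 (2011).

[9] G. Adesso, A. Serafini, and F. Illuminati, Phys. Rev. Lett. **92**, 087901 (2004).

[10] J. H. P. Colpa, Physica A **93**, 327 (1978).

[11] C. Weedbrook *et al.*, Rev. Mod. Phys. **84**, 621 (2012).

[12] F. E. Quintela Rodriguez *et al.*, *Extracting energy via bosonic Gaussian operations*, arXiv:2503.21748.

[13] O. Jedrkiewicz *et al.*, Phys. Rev. Lett. **93**, 243601 (2004).

[14] R. Bhatia, *Matrix Analysis* (Springer, 1997).

[15] Y. Nesterov, *Introductory Lectures on Convex Optimization* (Kluwer, 2004), Sec. 4.1.

[16] R. Bhatia and T. Jain, J. Math. Phys. **56**, 112201 (2015).
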